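\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Sharp radial projection theorems in finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp form of the radial projection conjecture of Lund, Pham, and Thu, over every finite field and in every dimension. If $E\subset\F_q^d$ and $M\le(1/2-\delta)\min(|E|,q^k)$, then at most $q^k+O_\delta(M)$ points see $E$ in $M$ or fewer directions. The leading constant, the order of the second term, and the threshold $1/2$ are all best possible. The bound is exactly $q^k$ when $M$ is at most a small multiple of $q^k/r$, where $r$ is the order of the largest proper subfield, and this range is also sharp. We further describe the sets that have many exceptional projections.
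\end{abstract}
\maketitle

\section{Introduction}

The radial projection $\pi^y(E)$ of a set $E\subset\F_q^d$ from a point $y$ is the set of lines that join $y$ to a point of $E\setminus\{y\}$. This paper asks how large the exceptional set
\[T(E,M)=\{y\in\F_q^d:|\pi^y(E)|\le M\}\]
can be. Throughout, $k$ and $M$ are positive integers. We write $r$ for the order of the largest proper subfield of $\F_q$, with $r=1$ if $q$ is prime.

The question comes from geometric measure theory. Liu and Orponen \cite{liu} conjectured that, for a Borel set of dimension at most $k\le d-1$ in $\mathbb R^d$, the centers from which projection lowers the dimension form a set of dimension at most $k$. This was proved by Bright and Gan \cite{BG} and by Orponen, Shmerkin, and Wang \cite{OSW}. Lund, Pham, and Thu \cite{LPT} proposed a finite version.

\begin{conjecture}[\cite{LPT}]\label{conj}
If $E\subset\F_q^d$ and $q^{k-1}<|E|\le q^k$, where $k\le d-1$, then at most $10q^k$ points $y$ satisfy $|\pi^y(E)|<|E|/10$.
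\end{conjecture}

Their main result \cite[Theorem 1.4]{LPT} gives the bound $8q^{d-1}$ when $|E|\le q^{d-1}/100$. Bright, Lund, and Pham \cite{BLP} proved the conjecture for all $k$ up to constants: if $q^{k-1}\le|E|\le q^k/100$, then at most $40q^k$ points satisfy $|\pi^y(E)|\le|E|/50$.

Our main theorem gives the optimal bound, up to the optimal threshold.

\begin{theorem}\label{th:main}
For each $0<\delta\le1/4$ there is a constant $C=C(\delta)$ with the following property. Let $E\subset\F_q^d$ and $M\le(1/2-\delta)\min(|E|,q^k)$.
\begin{enumerate}
\item[(i)] We have $|T(E,M)|\le q^k+CM$.
\item[(ii)] If $M<q^k/(Cr)$, then $|T(E,M)|\le q^k$, with equality only if $T(E,M)$ is a $k$-plane.
\end{enumerate}
\end{theorem}

For large $q$, a $k$-plane $E$ with $M=(q^k-1)/(q-1)$ gives equality in (ii). Three more examples show that the rest of the statement is sharp.

{\bf Subgeometries:} Let $r\ge5$ and $q^k=r^d$. Identify $\F_q^d$ with the complement in $\mathbb P^d(\F_q)$ of the hyperplane $x_0+\xi x_1=0$, where $\xi\in\F_q\setminus\F_r$. Let $E$ be the set of points of $\mathbb P^d(\F_r)$ in this complement, and let $M=(r^d-1)/(r-1)\le2q^k/r$. Then $E\subset T(E,M)$ and
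\[|E|=q^k+q^k/r\ge q^k+M/2.\]
So both the second term in (i) and the range in (ii) have the correct order.

{\bf Two planes:} Let $E$ have $n/2$ points in each of two parallel $k$-planes, where $q^{k-1}=o(n)$ and $n=o(q^k)$. All $2q^k$ points of these planes satisfy $|\pi^y(E)|\le(1/2+o(1))n$. So $1/2$ cannot be increased.

{\bf Parabolas:} Let $m$ be an odd prime, let $q\ge8m$ be a power of $m$, and let $\tau:\F_q^k\to\F_m$ be a nonzero additive map. The set $E=\{(x,z)\in\F_m\times\F_q^k:\tau(z)=x^2\}$ has $q^k$ points. There are $(m-1)q^k/2$ points $y=(x,z)\in\F_m\times\F_q^k$ for which $c=x^2-\tau(z)$ is a nonsquare in $\F_m$. The line through such a point with direction $(1,v)$ meets $E$ only if $\tau(v)=2x+t+c/t$ for some $t\in\F_m^*$. This allows $(m-1)/2$ values of $\tau(v)$, so
\[|\pi^y(E)|\le\frac{m-1}{2m}q^k+2q^{k-1}\le\Big(\frac12-\frac1{4m}\Big)q^k.\]
So $C(\delta)$ must grow at least like $1/\delta$, and $\delta$ cannot be removed.

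Part (ii) follows from a structure theorem. The general bound in \cite[Theorem 1.5]{LPT} has order $qM$. We replace $q$ by $r\le\sqrt q$, unless a subspace accounts for all of the exceptional points.

\begin{theorem}\label{th:structure}
For each $0<\delta\le1/4$ there is a constant $C=C(\delta)$ with the following property. Let $E\subset\F_q^d$ and $M\le(1/2-\delta)|E|$. Then either $|T(E,M)|\le CrM$, or there is an affine subspace $\Gamma$ with
\[T(E,M)\subset\Gamma,\qquad|\Gamma|\le CqM,\qquad|E\setminus\Gamma|<2M.\]
\end{theorem}

Subgeometries show that the order $rM$ is attained.

For larger sets, \cite[Theorem 1.1]{LPT} gives $|T(E,M)|=O(q^kM/|E|)$ when $k=d-1$, $|E|\ge6q^k$ and $M\le q^k/4$. This was extended in \cite{BLP} to every $k$, for $30q^k\le|E|\le q^{k+1}$. We find the size of $E$ at which this behavior begins.

\begin{theorem}\label{th:large}
For each $0<\delta\le1/4$ there is a constant $C=C(\delta)$ with the following property. If $E\subset\F_q^d$, $M\le(1/2-\delta)q^k$ and $|E|>q^k+CM$, then $|T(E,M)|\le Cq^kM|E|^{-1}$.
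\end{theorem}

By the subgeometry example, $|E|\ge q^k+M/2$ would not be enough.

Our last result covers thresholds above $1/2$, and has no unspecified constants.

\begin{theorem}\label{th:L2}
For every nonempty $E\subset\F_q^d$ and every $k$,
\[\sum_{y\in\F_q^d}\max\left(0,\ 1-\frac{|\pi^y(E)|}{|E|}-\frac{|E|}{2q^k}\right)^2\le q^k.\]
\end{theorem}

This proves Conjecture \ref{conj} as stated, with $6.25q^k$ in place of $10q^k$. The parabolas show that the coefficient $1/2$ of $|E|/q^k$ cannot be lowered. Neither can the coefficient $1$ on the right. To see this, let $q$ be a large power of a large prime $m$, and let $E=\F_m^2\times\F_q^{k-1}$. The $m^2+m$ lines of $\F_m^2$ give $(m^2+m)(q-m)q^{k-1}$ points of $\F_q^{k+1}$ with $|\pi^y(E)|\le(m^2-m+1)q^{k-1}$, so the sum is $(1-o(1))q^k$. We do not determine the best leading constant for each individual ratio $M/|E|\ge1/2$.

{\bf Methods and related work:} The main step is Theorem \ref{th:poly}, which places the exceptional set in the zero set of a polynomial of degree \emph{one} in a distinguished variable. The setting is dual to that of Lewko's proof of the Szemer\'edi--Trotter theorem over arbitrary fields \cite{lewko}; see also Miao and Xie \cite{MX}. Lemma \ref{lem:local} is Lewko's multiplicity observation, and Lemma \ref{lem:interp} is a weighted form of his interpolation. Lemma \ref{lem:dPW} is the bound of du Plessis and Wall \cite{dPW} for line arrangements. We prove it in characteristic $p$ by the Riemann--Roch argument behind Schwarzenberger's inequality \cite{schw}. The use of Frobenius powers and sublines follows ideas of Sz\H onyi \cite{szonyi} and Sziklai \cite{sziklai} on blocking sets. Second moments were used for this problem in \cite{LPT}, and random projections in \cite{BLP}. Here we project to a plane over $\F_{q^k}$, which loses only a bounded number of points.

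\section{Notation and definitions}

Write $x_+=\max(x,0)$. For a finite set $A$ in an affine space, a line $\ell$, and a point $y$, let
\[w_A(\ell)=(|A\cap\ell|-1)_+,\qquad\lambda_A(y)=\sum_{\ell\ni y}w_A(\ell).\]
Then $\lambda_A(y)$ equals $|A|-|\pi^y(A)|$ if $y\notin A$, and $|A|-1$ if $y\in A$. So $\lambda_A(y)\ge|A|-|\pi^y(A)|$ whenever $|A|\ge2$. Counting pairs gives
\begin{equation}\label{eq:pairs}
\sum_\ell w_A(\ell)\le|A|^2/2,\qquad\sum_\ell w_A(\ell)^2\le|A|^2.
\end{equation}

Let $p$ be the characteristic of $\F_q$ and $K$ its algebraic closure. A finite subset of $K^2$ is \emph{separated} if its points have distinct first coordinates. For generic $c,c'\in K^d$, the map $v\mapsto(c\cdot v,c'\cdot v)$ identifies $\F_q^d$ with a separated subset of $K^2$ that has the same collinear triples. We use such an identification whenever we apply polynomials to $\F_q^d$. The first coordinates of four collinear points then have cross-ratio in $\F_q$.

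In $K^2$, sums over lines run over nonvertical lines $Y=aX+b$, which we identify with pairs $(a,b)$. A polynomial $P\in K[X,a,b]$ has \emph{type} $(j,D)$ if it has degree at most $j$ in $X$ and total degree at most $D$ in $(a,b)$. It is a \emph{$(j,D)$-prime} if it is irreducible and these degrees are exactly $j\in\{1,2\}$ and $D\ge1$. For $y\in K^2$, let
\[P[y]=P(y_1,a,y_2-ay_1)\in K[a],\qquad Z(P)=\{y:P[y]=0\}.\]
Note that $Z(P_1P_2)=Z(P_1)\cup Z(P_2)$, and that $Z(X-c)$ contains at most one point of a separated set. We call $\ell$ a \emph{$P$-line} if $P(X,\ell)$ is the zero polynomial in $X$. If $P$ has type $(j,D)$, then every line with more than $j$ points of $Z(P)$ is a $P$-line.

Let $\Lambda_y=ay_1+b-y_2$. For nonzero $H\in K[a,b]$, we have $y\in Z(H)$ exactly when $\Lambda_y$ divides $H$. Hence $|Z(H)|\le\deg H$, and every other point lies on at most $\deg H$ lines with $H(\ell)=0$.

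\section{Proof of Theorem \ref{th:L2}}

This section uses only second moments. Let $Q=q^k$, and let $W$ be the zero set of a uniformly random affine map $\F_q^d\to\F_q^k$. The events $y\in W$ are pairwise independent and have probability $1/Q$. Given $y\in W$, each line through $y$ lies in $W$ with probability $1/Q$.

\begin{proof}[Proof of Theorem \ref{th:L2}]
Let $n=|E|$. The case $n=1$ is trivial, so let $n\ge2$. Put $g=(|E\cap W|-1)_+$. Since $\EE(g^2+g)=n(n-1)/Q^2$ and $g\le g^2$, we have $\EE g^2\le n^2/Q^2$ and $\EE g\le n^2/(2Q^2)$. If $y\in W$, then $g\ge\sum_{y\in\ell\subset W}w_E(\ell)$. Therefore
\[\operatorname{Cov}(g,\mathbf 1_{y\in W})\ge Q^{-2}\big(\lambda_E(y)-n^2/(2Q)\big).\]
Let $f(y)=(\lambda_E(y)-n^2/(2Q))_+$. The variance of $\sum_{y\in W}f(y)$ is at most $\|f\|_2^2/Q$, so the Cauchy--Schwarz inequality gives
\[Q^{-2}\|f\|_2^2\le\operatorname{Cov}\Big(g,\sum_{y\in W}f(y)\Big)\le nQ^{-3/2}\|f\|_2.\]
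Thus $\|f\|_2^2\le n^2Q$, which implies the theorem.
\end{proof}

We will also need the following variant of the bounds for large sets in \cite{LPT,BLP}.

\begin{lemma}\label{lem:large}
If $|E|\ge8Q$ and $M\le Q/2$, then $|T(E,M)\setminus E|\le8QM/|E|$.
\end{lemma}
\begin{proof}
Let $T=T(E,M)\setminus E$ and $e=|E\cap W|$. Let $f=|T\cap W|$ if $e>0$, and $f=0$ otherwise. Then
\[\EE f\le\frac{M|T|}{Q^2},\qquad\EE f^2\le\frac{|T|(|T|+M)}{Q^2},\qquad\EE(ef)=\frac{|E||T|}{Q^2}.\]
So $\operatorname{Cov}(e,f)\ge|E||T|/(2Q^2)$, while $\operatorname{Var}e\le|E|/Q$. By Cauchy--Schwarz, $|E||T|\le4Q(|T|+M)$, and the claim follows.
\end{proof}

\section{Proofs of Theorem \ref{th:main}(i) and Theorem \ref{th:large}}

Both proofs rest on the following algebraic statement.

\begin{theorem}\label{th:poly}
For each $0<\delta\le1/4$ there is a positive integer $C_0$ with the following property. Let $E\cup T\subset K^2$ be separated, let $n=|E|\ge1$, and suppose that $\lambda_E(y)\ge(1/2+\delta)n$ for all $y\in T$. Then $T\subset Z(P)$ for some nonzero $P$ of type $(1,C_0n)$.
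\end{theorem}

We first find such a polynomial of degree two in $X$. We then show that it cannot have two linear factors, or an irreducible quadratic factor, that account for many points of $T$.

\subsection{Interpolation}
Let $P$ have type $(j,D)$ and let $\ell=(a_0,b_0)$. Expand
\[P(X,a_0+t,b_0-tX)=\sum_it^iP_{\ell,i}(X),\qquad\deg P_{\ell,i}\le j+i.\]
For every $y\in\ell$,
\begin{equation}\label{eq:expand}
P[y](a_0+t)=\sum_it^iP_{\ell,i}(y_1).
\end{equation}

\begin{lemma}\label{lem:local}
Let $P$ have type $(j,D)$ and let $S\subset Z(P)$ be finite. If $y\in\ell$, then $P[y]$ vanishes to order at least $(|S\cap\ell|-j)_+$ at the slope of $\ell$. In particular, $\sum_{\ell\ni y}(|S\cap\ell|-j)_+\le D$ for all $y\notin Z(P)$.
\end{lemma}
\begin{proof}
By \eqref{eq:expand}, each $P_{\ell,i}$ has at least $|S\cap\ell|$ roots, so it is zero if $i<|S\cap\ell|-j$. Now apply \eqref{eq:expand} at $y$, and use $\deg P[y]\le D$.
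\end{proof}

\begin{lemma}\label{lem:interp}
Let $\nu,\rho>0$, $0<\eta\le1$ and $j\ge1$. Let $w$ be a nonnegative function supported on at most $\nu^2$ lines, with $\sum w(\ell)^2\le\rho^2$. There is a nonzero $P$ of type $(j,2(j+2)\nu/\eta)$ such that $Z(P)$ contains every $y$ with
\[\sum_{\ell\ni y}w(\ell)\ge\frac{(1+\eta)\rho}{\sqrt{j+1}}.\]
\end{lemma}
\begin{proof}
Scale $w$ and $\rho$ so that $\rho=(j+2)\nu/\eta$. Let $D$ be the largest integer less than $(1+\eta)\rho/\sqrt{j+1}$. We seek $P$ of type $(j,D)$ with $P_{\ell,i}=0$ for all $\ell$ and all $i<m_\ell=\lceil w(\ell)\rceil$. The number of linear conditions is at most
\[\sum_\ell\frac{m_\ell(m_\ell+2j+1)}2\le\frac12\sum_{w(\ell)>0}(w(\ell)+j+2)^2\le\frac{(1+\eta)^2\rho^2}2.\]
This is less than the number $(j+1)\binom{D+2}2$ of coefficients, so a nonzero solution exists. For $y$ as in the statement, $P[y]$ has more than $D$ roots with multiplicity, by \eqref{eq:expand}.
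\end{proof}

\begin{lemma}\label{lem:bezout}
If $P$ is a $(j,D)$-prime that does not divide a polynomial $F$ of type $(j',D')$, then $|Z(P)\cap Z(F)|\le jD'+j'D$.
\end{lemma}
\begin{proof}
The resultant $H$ of $P$ and $F$ in $X$ is a nonzero element of $K[a,b]$ of degree at most $jD'+j'D$. It lies in the ideal $(P,F)$, so $Z(P)\cap Z(F)\subset Z(H)$.
\end{proof}

\begin{lemma}\label{lem:spread}
For each $0<\gamma<1$ there is $B=B(\gamma)\ge10$ with the following property. Let $P$ be a $(j,D)$-prime and let $A$ be a nonempty separated set.
\begin{enumerate}
\item[(a)] For all but $BD$ points $y\in Z(P)$, every set of at most $D/B$ lines through $y$ has total $w_A$-weight less than $\gamma|A|$.
\item[(b)] If $0\ne H\in K[a,b]$ has degree at most $D/B$, then all but $2BD$ points $y\in Z(P)$ satisfy $\sum_{\ell\ni y,\,H(\ell)=0}w_A(\ell)<\gamma|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
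Let $j'=\lceil16/\gamma^2\rceil$, $B=5(j'+2)/\gamma$ and $h=D/B$. Let $w$ be the restriction of $w_A$ to the lines of weight at least $\gamma|A|/(2h)$. By \eqref{eq:pairs}, there are at most $(2h/\gamma)^2$ of them. If $y$ fails the condition in (a), then $\sum_{\ell\ni y}w(\ell)\ge\gamma|A|/2$. Lemma \ref{lem:interp}, with $\rho=|A|$ and $\eta=1$, puts all such $y$ in $Z(F)$ for a nonzero $F$ of type $(j',4D/5)$. Since $P$ cannot divide $F$, Lemma \ref{lem:bezout} proves (a). For (b), also discard the points of $Z(H)$.
\end{proof}

\subsection{Frobenius descent}
Set $Y=aX+b$, so that $K[X,a,b]=K[X,Y,a]$. For $s\in\{1,p,p^2,\dots\}$, let $R_s=K[X,Y,a^s]$. The subscripts $X,Y,\alpha,\beta$ denote partial derivatives.

\begin{lemma}\label{lem:descent}
Let $P\in R_s$ be a $(j,D)$-prime.
\begin{enumerate}
\item[(a)] $P=G(X,Y,a^s,b^s)$ for an irreducible $G\in K[X,Y,\alpha,\beta]$ of degree $j$ in $(X,Y)$ and degree at most $D/s$ in $(\alpha,\beta)$.
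\item[(b)] Suppose $P\notin R_{ps}$, and let $P'=(G_\alpha-X^sG_\beta)(X,Y,a^s,b^s)$. Then $P\nmid P'$, $Z(P)\subset Z(P')$, and $|Z(P)|\le(s+4)D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using $Y^s=a^sX^s+b^s$, write $P=\sum_{0\le v<s}Y^vg_v(X,a^s,b^s)$. As an element of $K[X,a,b]$, the $v$-th summand has only monomials whose degree in $(a,b)$ is $v$ modulo $s$. So the summands do not cancel, and each has type $(j,D)$. This gives $G$ with the stated degrees. It also shows that the substitution is injective on polynomials of $Y$-degree less than $s$. A proper factorization of $G$ would therefore give one of $P$.

For (b), write $P=\sum_ic_i(X,Y)a^{si}$, so that $Z(P)$ is the common zero set of the $c_i$. By the chain rule, $P'=\sum_iic_i(X,Y)a^{s(i-1)}$. Thus $Z(P)\subset Z(P')$. In these coordinates $P'$ is nonzero and has lower degree in $a$ than $P$, so $P\nmid P'$. Finally, $P'$ has type $(j+s,D)$, and Lemma \ref{lem:bezout} applies.
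\end{proof}

When $s$ is fixed, we write $\ell^*=(a^s,b^s)$ for $\ell=(a,b)$. A polynomial in $\ell^*$ is the $s$-th power of a polynomial in $\ell$ of the same degree. We use this to pass from equations in $\ell^*$ to equations in $\ell$.

\subsection{Bounds for sums of squares}
The next two applications of Riemann--Roch improve on \eqref{eq:pairs}. We prove their common part first.

\begin{lemma}\label{lem:RR}
Let $L_1,\dots,L_n$ be distinct lines in an affine plane over any field, and let $0\le h\le n/2$ be an integer. Let $u_i,v_i$ be polynomials on $L_i$ of degree at most $h$, not both zero. Say that a pair $(U,V)$ of polynomials on the plane \emph{fits} $L_i$ if $Uu_i+Vv_i$ is zero on $L_i$. Suppose that
\begin{itemize}
\item no nonzero pair of degree less than $n/2-h$ fits all the lines, and
\item for each $i$, some fixed nonzero polynomial of degree $\mu_i$ on $L_i$ divides $Uu_i+Vv_i$ whenever $(U,V)$ fits $L_1,\dots,L_{i-1}$.
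\end{itemize}
Then $\sum_i\mu_i\le n^2/4+3hn$.
\end{lemma}
\begin{proof}
Work on $\mathbb P^2$, and homogenize $u_i,v_i$ to degree $h$. Let $\mathcal V_0=\mathcal O^{\oplus2}$, and let $\mathcal V_i$ be the kernel of
\[\mathcal V_{i-1}\to\mathcal O_{L_i}(h),\qquad(U,V)\mapsto Uu_i+Vv_i.\]
This map is nonzero, because $\mathcal V_{i-1}=\mathcal V_0$ at the generic point of $L_i$. Its image is a line bundle on $L_i$, of degree at most $h-\mu_i$ by the second hypothesis. Hence $\mathcal V=\mathcal V_n$ is locally free of rank two, $\det\mathcal V=\mathcal O(-n)$, and
\[\chi(\mathcal V(D))\ge(D+1)(D+2)-n(D+h+1)+\sum_i\mu_i.\]
The sections of $\mathcal V(D)$ are the pairs of degree at most $D$ that fit all the lines.

Take $D\ge-1$ to be the largest integer less than $n/2-h$, so that $h^0(\mathcal V(D))=0$. Let $D'=n-D-3\le D+2h$. Since $\mathcal V^\vee=\mathcal V(n)$, Serre duality gives $h^2(\mathcal V(D))=h^0(\mathcal V(D'))$. This is zero if $D'\le D$. Otherwise, since no nonzero section has degree at most $D$, it is at most
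\[(D'+1)(D'+2)-(D+1)(D+2)=(D'-D)n\le2hn.\]
So $\chi(\mathcal V(D))\le2hn$, and $\sum\mu_i\le(D+1)(n-D-2)+3hn\le n^2/4+3hn$.
\end{proof}

\begin{lemma}\label{lem:dPW}
Let $E$ be a separated set of $n$ points. Either $E\subset Z(P)$ for a nonzero $P$ of type $(1,D)$ with $D<n/2$, or $\sum w_E(\ell)^2\le3n^2/4$.
\end{lemma}
\begin{proof}
Suppose the first alternative fails. Apply Lemma \ref{lem:RR} with $h=0$ to the lines $\Lambda_x=0$ for $x\in E$, in any order, with $(u,v)=(x_1,1)$. A pair fits the line of $x$ exactly when $x\in Z(UX+V)$. By Lemma \ref{lem:local}, the $i$-th point of $E$ on a line $\ell$ receives a forced zero of order $(i-2)_+$ from $\ell$. Summing over $i$ and $\ell$ gives $\sum\binom{w_E(\ell)}2\le n^2/4$. Add $\sum\binom{w_E(\ell)+1}2=\binom n2$.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $P\in R_s$ be a $(2,D)$-prime, where $s>1$, and let $h=\lfloor D/s\rfloor$. Let $A\subset Z(P)$ be separated, with $|A|\le n$. There is a nonzero $H\in K[a,b]$ of degree at most $3h$ such that
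\[\sum w_A(\ell)^2\le n^2/2+6hn+n\sqrt{hn},\]
where the sum is over the $P$-lines with $H(\ell)\ne0$.
\end{lemma}
\begin{proof}
View $G$ from Lemma \ref{lem:descent} as a family of conics with parameter $(\alpha,\beta)$. For $x\in A$, let $x^*$ be the line $x_1^s\alpha+\beta=x_2^s$. The maps $x\mapsto x^*$ and $\ell\mapsto\ell^*$ are injective, and $x\in\ell$ implies $\ell^*\in x^*$. The polynomial $G(x,\cdot)$ vanishes on $x^*$. For every $P$-line $\ell$, the polynomial $G(\cdot,\ell^*)$ vanishes on $\ell$.

{\bf Choosing $H$:} In every characteristic, a ternary quadratic form over $K$ is a product of linear forms exactly when its half-discriminant, a cubic in the coefficients, is zero. The half-discriminant of the homogenization of $G$ thus vanishes at $\ell^*$ for every $P$-line. If it is a nonzero polynomial, it gives an $H$ for which the sum is empty. So assume that every conic in the family splits into linear factors.

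The derivatives $G_X,G_Y$ are not both zero, since otherwise $P$ would be a $p$-th power. Make a generic linear change of the coordinates $(X,Y)$ in $G$, in the points, and in the lines, keeping the labels $x^*$ and $\ell^*$. Then $A$ is still separated, $G_Y\ne0$, and
\[G=g_2Y^2+g_1Y+g_0,\qquad g_i\in K[X,\alpha,\beta],\quad g_2\ne0.\]
The resultant of $G$ and $G_Y$ in $Y$ is nonzero and has degree at most $3h$ in $(\alpha,\beta)$. Obtain $H$ from one of its nonzero coefficients as a polynomial in $X$.

Call a $P$-line \emph{good} if $H(\ell)\ne0$ and $|A\cap\ell|\ge2$. On a good line, $G_Y(\cdot,\ell^*)$ restricts to a nonzero polynomial of degree at most one. Let $A_\ell$ be the set of points of $A\cap\ell$ at which it is nonzero, and let $f(\ell)=|A_\ell|$. Then $A_\ell$ omits at most one point of $A\cap\ell$.

{\bf Counting pairs:} Work over the field $K(X)$. For $x\in A$, define polynomials on $x^*$ by
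\[v_x=G_Y(x,\cdot),\qquad u_x=x_2v_x-(X-x_1)G_X(x,\cdot).\]
Let $A_1=\{x\in A:v_x\ne0\}$ and $n_1=|A_1|$. We claim that
\begin{equation}\label{eq:half}
\sum_{\ell\text{ good}}f(\ell)(f(\ell)-1)\le n_1^2/2+6hn.
\end{equation}
The left side is at most $n_1^2$, so we may assume $n_1>2h$. We check the hypotheses of Lemma \ref{lem:RR} for the lines $x^*$ and the pairs $(u_x,v_x)$, where $x\in A_1$.

At each $K$-point of $x^*$ where $v_x\ne0$, the line $Y=u_x/v_x$ is the tangent to the conic at $x$. Since the conic splits, this is its only component through $x$. Hence $G(X,u_x/v_x,\cdot)=0$ identically on $x^*$. If $(U,V)$ fits all the lines, it follows that $g_2V^2-g_1UV+g_0U^2$ vanishes on all of them. If the pair has degree less than $n_1/2-h$, this polynomial has degree less than $n_1$, so it is zero. By Gauss's lemma, $G$ has no root $Y\in K(X,\alpha,\beta)$. So $U=V=0$, which is the first hypothesis.

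Now let $\ell$ be good, with equation $Y=Y_\ell(X)$. Then $Y_\ell\in K(X)$ is a simple root of $G(X,\cdot,\ell^*)$. By Hensel's lemma, it lifts uniquely to a root $\zeta$ of $G$ in the ring of power series over $K(X)$ centered at $\ell^*$. For $x\in A_\ell$, the function $u_x/v_x$ takes the value $Y_\ell$ at $\ell^*$. By uniqueness of the lift along $x^*$, it is the restriction of $\zeta$ to $x^*$.

Suppose $(U,V)$ fits $x^*$ for $i$ points $x\in A_\ell$. Then $U\zeta+V$ vanishes on $i$ distinct lines through $\ell^*$, so it has order at least $i$ there. Hence $Uu_x+Vv_x$ vanishes to order at least $i$ at $\ell^*$ for every $x\in A_\ell$. The second hypothesis therefore holds with $\sum\mu_i=\sum_{\ell\text{ good}}\binom{f(\ell)}2$, and \eqref{eq:half} follows.

{\bf The omitted points:} If $A_\ell=A\cap\ell$, then $w_A(\ell)^2\le f(\ell)(f(\ell)-1)$. Otherwise $\ell$ contains one point $x\in A$ with $v_x(\ell^*)=0$, and $w_A(\ell)^2=f(\ell)(f(\ell)-1)+f(\ell)$. The lines with $x\notin A_1$ have $\sum f(\ell)\le n_1(n-n_1)$. There are at most $hn$ lines with $x\in A_1$, and they have $\sum f(\ell)\le n\sqrt{hn}$ by \eqref{eq:pairs} and Cauchy--Schwarz. Since $n_1^2/2+n_1(n-n_1)\le n^2/2$, the lemma follows.
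\end{proof}

\subsection{Proof of Theorem \ref{th:poly}}
If the first alternative of Lemma \ref{lem:dPW} holds, then $T\subset Z(P)$ by Lemma \ref{lem:local}. So assume $\sum w_E(\ell)^2\le3n^2/4$. Apply Lemma \ref{lem:interp} with $j=2$, $\nu=n$, $\rho=\sqrt3n/2$ and $\eta=2\delta$. This gives a nonzero $P_0$ of type $(2,4n/\delta)$ with $T\subset Z(P_0)$.

Let $\gamma=\delta/10$ and $B=B(\gamma)$. Choose $\sigma\ge3B$ large in terms of $\delta$, and then $C_1$ large in terms of $\delta$ and $\sigma$. The implied constants below depend on $\delta$, but not on $C_1$.

Call an irreducible factor $P$ of $P_0$ \emph{heavy} if $|T\cap Z(P)|>C_1n$. A heavy factor is a $(j,D_P)$-prime with $D_P\le4n/\delta$. The factors that are not heavy account for at most $4n/\delta+2C_1n$ points of $T$. If the product of the distinct heavy factors has degree at most one in $X$, then we multiply it by $\Lambda_y$ for each of these points, and we are done. It remains to exclude two heavy factors of degree one in $X$, or one of degree two.

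Let $s$ be the least power of $p$ that exceeds $\sigma$. Repeated use of Lemma \ref{lem:descent}(b) shows that every heavy factor lies in $R_s$.

For a heavy $P$, let $E_P=E\cap Z(P)$ and $T_P=T\cap Z(P)$. Let $w_P$ equal $w_{E_P}$ on $P$-lines and zero on other lines. We claim that all but $O(n)$ points $y\in T_P$ satisfy
\begin{equation}\label{eq:own}
\sum_{\ell\ni y}w_P(\ell)\ge(1/2+9\gamma)n.
\end{equation}
Write $t(\ell)=|T_P\cap\ell|$. A line with $t(\ell)\ge3$ is a $P$-line and has $t(\ell)\le3(t(\ell)-2)$. So, by \eqref{eq:pairs} and Lemma \ref{lem:local},
\[\sum_\ell t(\ell)\big(w_E(\ell)-w_P(\ell)\big)\le n^2+3\sum_{x\in E\setminus E_P}\sum_{\ell\ni x}(t(\ell)-2)_+\le n^2+3nD_P.\]
Each point that fails \eqref{eq:own} contributes at least $\gamma n$ to the left side, which proves the claim. By Lemma \ref{lem:spread}(b), for any nonzero $H\in K[a,b]$ of degree at most $3D_P/s$, all but $O(n)$ points $y\in T_P$ also satisfy
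\begin{equation}\label{eq:offH}
\sum_{\ell\ni y,\ H(\ell)\ne0}w_P(\ell)\ge(1/2+8\gamma)n.
\end{equation}

{\bf Two factors of degree one:} Let $P_1,P_2$ be nonproportional heavy factors with $D_{P_1}\le D_{P_2}$. Take $G_1,G_2$ from Lemma \ref{lem:descent}. They are affine functions of $(X,Y)$. They are independent over $K(\alpha,\beta)$, since otherwise $P_1$ would divide $P_2$. So their coefficient matrix has a nonzero $2\times2$ minor.

If $\ell$ contains two points of $E_{P_1}\cap E_{P_2}$, then $G_1(\cdot,\ell^*)$ and $G_2(\cdot,\ell^*)$ both vanish on $\ell$, and the minor vanishes at $\ell^*$. Thus a nonzero $H$ of degree at most $2D_{P_2}/s$ vanishes at all such $\ell$. On lines with $H(\ell)\ne0$, we have $w_{P_2}(\ell)\le|(E\setminus E_{P_1})\cap\ell|$. Applying \eqref{eq:offH} at a point of $T_{P_2}\setminus E$ gives $|E\setminus E_{P_1}|>n/2$. But \eqref{eq:own} for $P_1$ gives $|E_{P_1}|>n/2$, a contradiction.

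{\bf One factor of degree two:} Apply Lemma \ref{lem:conic} to the heavy factor $P$ and the set $E_P$. Let $w$ be the restriction of $w_P$ to the lines with $H(\ell)\ne0$. Since $h\le4n/(\delta\sigma)$ and $\sigma$ is large, $\sum w(\ell)^2\le(1+\gamma)^2n^2/2$. Apply Lemma \ref{lem:interp} with $j=1$, $\nu=n$, $\rho=(1+\gamma)n/\sqrt2$ and $\eta=\gamma$. As $(1+\gamma)^2/2<1/2+8\gamma$, we obtain a nonzero $F$ of type $(1,6n/\gamma)$ such that $Z(F)$ contains every point satisfying \eqref{eq:offH}. The factor $P$ has degree two in $X$, so it does not divide $F$. Lemma \ref{lem:bezout} now gives $|T_P|=O(n)$, which contradicts the choice of $C_1$. \qed

\subsection{Counting rational points}
Suppose $E\subset\F_q^d$ and $M\le(1/2-\delta)|E|$. Applying Theorem \ref{th:poly} to a subset of $E$ with $\min(|E|,4M)$ points shows that
\begin{equation}\label{eq:TinZ}
T(E,M)\subset Z(P)\quad\text{for some nonzero $P$ of type }(1,4C_0M).
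\end{equation}
We use this to prove the following dichotomy.

\begin{theorem}\label{th:dich}
For each $0<\delta\le1/4$ there is a constant $C_2$ with the following property. If $E\subset\F_q^d$, $M\le(1/2-\delta)\min(|E|,q^k)$ and $T=T(E,M)$, then $|T|\le C_2M$ or $|E\cup T|\le q^k+C_2M$.
\end{theorem}
\begin{proof}
Let $Q=q^k$, $D=4C_0M$ and $C_3=8C_0+6$. If $C_3M\ge Q$, apply Theorem \ref{th:L2} to a subset of $E$ with $\min(|E|,Q)$ points. This gives $|T|\le Q/\delta^2\le C_3M/\delta^2$. So assume $C_3M<Q$.

{\bf The plane over $\F_Q$:} We first show that any $E\subset\F_Q^2$ with $M\le(1/2-\delta)|E|$ satisfies
\begin{equation}\label{eq:planar}
|T|\le(C_3-3)M\quad\text{or}\quad|E\cup T|\le Q+(C_3-3)M.
\end{equation}
Embed $\F_Q^2$ in $K^2$ by $(z_1,z_2)\mapsto(z_1+\xi z_2,z_2)$, where $\xi\in K\setminus\F_Q$. With $c=\xi^Q-\xi\ne0$, let
\[\Phi=a^QX+(ca^Q-1)(aX+b)+b^Q.\]
For $y$ in the image, substituting $X=y_1$ and $b=y_2-ay_1$ gives $\Phi[y]=(az_1+(a\xi-1)z_2+b)^Q=0$. The coefficient of $X$ in $\Phi$ is a nonzero polynomial in $a$, and the remaining term is monic in $b$. So these are coprime, and $\Phi$ is a $(1,Q+1)$-prime.

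Take $P$ from \eqref{eq:TinZ}. Since $D<Q$, it is not divisible by $\Phi$. By Lemma \ref{lem:bezout}, $Z(P)$ contains at most $Q+1+D$ points of $\F_Q^2$. If $|E\setminus Z(P)|<2M$, the second alternative of \eqref{eq:planar} follows. Otherwise choose $A\subset E\setminus Z(P)$ with $|A|=2M$. By \eqref{eq:pairs} and Lemma \ref{lem:local},
\[M|T|\le\sum_\ell|T\cap\ell|\,w_A(\ell)\le\sum_\ell w_A(\ell)+\sum_{x\in A}\lambda_T(x)\le2M^2+2MD.\]
This gives the first alternative.

{\bf The general case:} Suppose $|T|>C_3M$ and $|E\cup T|>Q+C_3M$. Choose $S\subset E\cup T$ with $Q+C_3M+1\le2Q$ points, more than $C_3M$ of them in $T$. Choose $E_0\subset E$ with $\min(|E|,4M)$ points.

A uniformly random $\F_q$-linear map $\psi:\F_q^d\to\F_Q^2$ identifies a given pair of points with probability $Q^{-2}$. The expected number of identified pairs is less than $2$ in $S$, and less than $1/2$ in $E_0$. By Markov's inequality, some $\psi$ is injective on $E_0$ and identifies at most three pairs in $S$. It maps each $\F_q$-line into an $\F_Q$-line, so $\psi(T)\subset T(\psi(E),M)$. Also $M\le(1/2-\delta)|\psi(E)|$. Thus $\psi(E)$ contradicts \eqref{eq:planar}, and we may take $C_2=C_3/\delta^2$.
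\end{proof}

\begin{proof}[Proofs of Theorem \ref{th:main}(i) and Theorem \ref{th:large}]
The first is immediate from Theorem \ref{th:dich}. For the second, take $C\ge C_2$, so that $T=T(E,M)$ has at most $C_2M$ points. This is enough if $|E|\le(16+C_2)q^k$. Otherwise $|E\setminus T|\ge|E|/2\ge8q^k$, and Lemma \ref{lem:large} applied to $E\setminus T$ gives $|T|\le16q^kM/|E|$.
\end{proof}

\section{Proofs of Theorem \ref{th:main}(ii) and Theorem \ref{th:structure}}

This section combines \eqref{eq:TinZ} with cross-ratios and a third moment. The constants $C_4,C_5,C_6\ge1$ are absolute.

Let $P=UX+V$ be a $(1,D)$-prime, and let $S\subset\F_q^d$ lie in $Z(P)$. A line through two points of $S$ is a common zero of the coprime polynomials $U$ and $V$. Hence
\begin{equation}\label{eq:self}
|\pi^y(S)|\le D\quad\text{for all }y\in S.
\end{equation}

\begin{lemma}\label{lem:subfield}
With $P$ and $S$ as above, suppose that $D<q$. Then $S$ is collinear or $|S|\le C_4rD$.
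\end{lemma}
\begin{proof}
If $P$ lies in every $R_s$, then by Lemma \ref{lem:descent}(a) it is an affine function of $(X,Y)$ with constant coefficients, and $S$ is collinear. Otherwise take $s$ maximal with $P\in R_s$, and take $G,P'$ from that lemma. Since $P'\ne0$, we have $s\le D<q$. Let $B=B(1/2)$. If $s\le2B$, then Lemma \ref{lem:descent}(b) gives the bound. So assume $s>2B$. Then $\F_s\cap\F_q$ is a proper subfield of $\F_q$, and in particular $r\ge2$.

The affine functions $G,G_\alpha,G_\beta$ of $(X,Y)$ span a space of dimension at least two over $K(\alpha,\beta)$, because $P\nmid P'$. A nonzero $2\times2$ minor of their coefficient matrix gives a nonzero $H\in K[a,b]$ of degree at most $2D/s$.

Let $\ell$ contain two points of $S$, with $H(\ell)\ne0$. Then $G(\cdot,\ell^*)$ vanishes on $\ell$, so $G_\alpha(\cdot,\ell^*)$ and $G_\beta(\cdot,\ell^*)$ do not both vanish on $\ell$. Hence $P'(X,\ell)=u(X)-X^sv(X)$, where $u,v$ have degree at most one and are not both zero. The first coordinates of the points of $S\cap\ell$ are roots of this polynomial. If $u,v$ are dependent, it has at most two distinct roots. Otherwise $x\mapsto x^s$ agrees on the roots with the M\"obius map $u/v$, so the cross-ratio of any four roots lies in $\F_s$. For points of $S$ it also lies in $\F_q$. In both cases, $|S\cap\ell|\le r+1$.

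If $|S|>2BD$, then Lemma \ref{lem:spread}(b) and \eqref{eq:self} give a point $y\in S$ with $|S|-1=\lambda_S(y)<|S|/2+rD$. The bound follows.
\end{proof}

\begin{lemma}\label{lem:poor}
Let $u\ge1$ and $t\ge C_5ur$. Let $A\subset\F_q^d$ have $N$ points, where $2\le N<2uq$, with at most $N/2$ on any line. Then at least $N^2/100$ ordered pairs of distinct points of $A$ span a line with fewer than $t$ points of $A$.
\end{lemma}
\begin{proof}
Take $C_5=1000C_4$, and suppose the conclusion fails. Then $N\ge t$. Let $w$ be the restriction of $w_A$ to the lines with at least $t$ points. There are at most $(2N/t)^2$ such lines, and at least $0.9N$ points $y\in A$ have $\sum_{\ell\ni y}w(\ell)\ge0.8N$. Lemma \ref{lem:interp}, with $j=1$, $\rho=N$ and $\eta=0.1$, puts these points in $Z(P_0)$ for a nonzero $P_0$ of type $(1,120N/t)$.

The factors of $P_0$ in $K[a,b]$ account for at most $120N/t$ points. So $P_0$ has a $(1,D)$-prime factor $P$ with $|A\cap Z(P)|>N/2$ and $D\le120N/t<q$. The set $A\cap Z(P)$ is not collinear, so Lemma \ref{lem:subfield} gives $N/2<120C_4rN/t$, a contradiction.
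\end{proof}

\begin{theorem}\label{th:span}
Let $P$ be a $(1,D)$-prime, and let $S\subset\F_q^d$ lie in $Z(P)$. If $|S|\ge C_6rD$, then the affine span of $S$ has at most $C_6qD$ points.
\end{theorem}
\begin{proof}
Let $n=|S|$, and let $\Gamma$ be the span, of dimension $m$. We may assume $m\ge2$. A proper affine subspace of $\Gamma$ contains at most $D$ points of $S$, by \eqref{eq:self} at a point of $S$ outside it. Also $n\le qD$, so $q\ge C_6$. Set
\[B=B(1/8),\quad\kappa=\frac1{8B^2},\quad u=1+\frac4\kappa,\quad t=C_5ur,\quad\eta=10^{-4},\]
and take $C_6$ so large that $tD\le\eta n$.

A \emph{triangle} is an ordered noncollinear triple in $S$. There are at least $(1-2\eta)n^3$ of them. A triangle is \emph{poor} if the line through its first two vertices has fewer than $t$ points of $S$. By \eqref{eq:self}, at most $\eta n^3$ triangles are poor.

{\bf Small planes:} Consider a plane spanned by points of $S$ that contains $N<2uq$ of them. We claim that at least $1/200$ of its triangles are poor. If no line in the plane has more than $N/2$ points, this follows from Lemma \ref{lem:poor}. Otherwise let $\ell$ be such a line, with $N'$ of the $N$ points off it. The plane has at most $3N'N^2$ triangles. A point off $\ell$ lies on at most $N/(t-1)\le N/4$ lines of the plane with $t$ or more points. So it is the first vertex of at least $(N/4)^2$ poor triangles with two vertices on $\ell$. This proves the claim. Hence small planes contain at most $0.02n^3$ triangles in total.

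{\bf Large planes:} Now suppose that a plane has $N\ge2uq$ points of $S$. Counting incidences and pairs gives $\sum_\ell(|S\cap\ell|-N/q)^2\le qN$, where $\ell$ runs over its lines. So at most $4q^3/N$ of its lines have fewer than $u$ points, and these have at most $2q^2$ incidences with $S$. At most $4q$ points of $S$ lie on more than $q/2$ of them. The plane has at least $N^3/2$ triangles, so the proportion with such a point as first vertex is at most $8q/N\le\kappa<0.01$.

It follows that at least $0.9n^3$ triangles $(y,x,z)$ span a plane in which at least $q/2$ lines through $y$ have $u$ or more points of $S$. Since $BD\le\eta n$, we can fix a point $y$ that is the first vertex of at least $0.8n^2$ of them and satisfies Lemma \ref{lem:spread}(a) with $A=S$.

Let $L$ be the set of lines through $y$ with at least $u$ points of $S$, so that $|L|\le D$. The other lines through $y$ cover at most $\eta n$ points of $S\setminus\{y\}$. The lines through $y$ with $w_S(\ell)>Bn/D$ number at most $D/B$, so they cover fewer than $n/8$ such points. Discard the triangles with $x$ or $z$ on a line of either kind. At least $n^2/2$ remain, and they determine at least $D^2/(2B^2)$ ordered pairs of lines in $L$. The plane of each pair contains at least $q/2-2\ge q/4$ further lines of $L$. Hence $L$ has at least $\kappa qD^2$ ordered coplanar triples of distinct lines.

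{\bf The third moment:} Take $y$ as the origin of $\Gamma$. Let $\phi$ be a uniformly random linear form on $\Gamma$, and let
\[\xi=\sum_{\ell\in L}(\mathbf 1_{\ell\subset\ker\phi}-1/q).\]
The summands are pairwise independent, so $\EE\xi^2\le D/q$. In the expansion of $\EE\xi^3$, three distinct coplanar lines contribute $q^{-2}-q^{-3}$. Three equal lines contribute a nonnegative amount, and all other triples contribute zero. Thus $\EE\xi^3\ge\kappa D^2/(2q)$.

If $\phi\ne0$, then $\ker\phi$ contains at most $D$ points of $S$, so $\xi\le D/(u-1)=\kappa D/4$. Since $\phi=0$ with probability $q^{-m}$,
\[\frac{\kappa D^2}{2q}\le\EE\xi^3\le\frac{D^3}{q^m}+\frac{\kappa D^2}{4q}.\]
Therefore $q^m\le4qD/\kappa\le C_6qD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Let $T=T(E,M)$, and suppose $|T|>CrM$ with $C$ large. The polynomial in \eqref{eq:TinZ} then has a $(1,D)$-prime factor $P$ such that $D\le4C_0M$ and $S=T\cap Z(P)$ has at least $|T|-4C_0M$ points. In particular, $|S|\ge\max(C_6rD,2M/\delta)$. By Theorem \ref{th:span}, the span $\Gamma$ of $S$ has at most $CqM$ points.

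Choose $A\subset E\setminus\Gamma$ with $\min(|E\setminus\Gamma|,2M)$ points. A line that meets $A$ contains at most one point of $S$, so
\[|S|(|A|-M)\le\sum_{y\in S}\lambda_A(y)\le\sum_\ell w_A(\ell)\le2M^2.\]
Hence $|A|\le(1+\delta)M<2M$, and so $A=E\setminus\Gamma$. Since $|E|\ge(2+4\delta)M$, we get $|E\cap\Gamma|>M$. Projection from a point outside $\Gamma$ is injective on $\Gamma$, so $T\subset\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Take $C$ at least as large as in Theorem \ref{th:structure}. If $M<q^k/(Cr)$, then either $|T(E,M)|\le CrM<q^k$, or $T(E,M)$ lies in an affine subspace with fewer than $q^{k+1}$ points. Such a subspace has dimension at most $k$.
\end{proof}

\end{document}
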